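\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\db}{\overline\partial}
\newcommand{\Hs}{\mathcal H}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
\fbox{\parbox{0.95\textwidth}{\centering\Large\bf\medskip
Quantitative transversality in symplectic geometry:\\ the optimal loss\medskip}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Statement of the theorem}

By the work of Donaldson \cite{Do96} and Auroux \cite{Au97}, a perturbation of size $\varepsilon$ suffices to make an approximately holomorphic section of a very positive bundle $\eta$-transverse to zero, with $\eta>0$ independent of the power of the bundle. Mohsen \cite{Mo} proved that this can be done along any compact submanifold. These theorems do not say how large $\eta$ can be. We show that the best ratio $\varepsilon/\eta$ always lies between two powers of $\log(1/\varepsilon)$. We find its exact order for the whole manifold, for complex and totally real submanifolds, and for real hypersurfaces.

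We first recall the vocabulary of \cite{Mo}. The \emph{surjectivity modulus} of a linear map $u$ between Euclidean spaces is
$$\MS(u)=\min_{|\lambda|=1}|\lambda\circ u|,$$
where $\lambda$ is a real linear form on the target. It is a $1$-Lipschitz function of $u$.

Let $(X,\omega,J,g)$ be an almost K\"ahler manifold of real dimension $2n$. Let $L$ be a prequantization, that is, a Hermitian line bundle with a unitary connection of curvature $-2\pi i\omega$. Write $rL^k$ for the sum of $r$ copies of $L^k$. \emph{All norms and distances on $X$ refer to the metric $g_k=kg$}, which absorbs the weights used in \cite{Mo}. A section $s$ of $rL^k$ is \emph{$(K,m)$-controlled} if $|\nabla^js|\le K$ for $0\le j\le m$. It is \emph{$(K,m)$-approximately holomorphic} if $|\nabla^j\db s|\le Kk^{-1/2}$ for $0\le j\le m$. Its \emph{transversality modulus} along a compact submanifold $Y$ is
$$\MT_Y(s)=\min_{y\in Y}\MT_Y(s,y),\qquad
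\MT_Y(s,y)=\max\big\{|s(y)|,\ \MS(\nabla s(y)|_{T_yY})\big\}.$$

Fix $Y$, of dimension $d\ge1$, and integers $r\ge1$ and $m\ge2$. For $K,\varepsilon>0$, let $\eta(K,\varepsilon)$ be the supremum of the numbers $\eta\ge0$ with the following property.
\begin{quote}
For all large $k$ and every $(K,2)$-controlled, $(K,1)$-approximately holomorphic section $s$ of $rL^k$, there is an $(\varepsilon,m)$-controlled, $(\varepsilon,m)$-approximately holomorphic section $t$ with $\MT_Y(s+t)\ge\eta$.
\end{quote}
The main theorem of \cite{Mo} is the inequality $\eta(K,\varepsilon)>0$. Put
$$H=\max\Big\{3,\ \log\frac K\varepsilon\Big\},\qquad \Lambda=\frac H{\log H},\qquad
q=\max_{y\in Y}\dim_\C(T_yY+JT_yY).$$
Thus $d/2\le q\le d$. We have $q=d/2$ when $Y$ is complex (that is, $JTY=TY$), and $q=d$ when $Y$ is totally real at one point at least. Finally put
$$\kappa=\max\{2r-d,\,2\}\ \text{ if $Y$ is complex},\qquad \kappa=\max\{2r-d,\,1\}\ \text{ otherwise}.$$
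The signs $\lesssim$ and $\asymp$ hide constants that depend only on $X,L,Y,r,m$.

\head{Theorem (optimal relative Donaldson--Auroux theorem).}
{\it The following estimates hold for all $K,\varepsilon>0$.
\begin{itemize}
\item[(i)] For every $Y$,
$$\varepsilon\,\Lambda^{-d/\kappa}\ \lesssim\ \eta(K,\varepsilon)\ \lesssim\ \varepsilon\,\Lambda^{-q/\kappa}.$$
In particular $\eta(K,\varepsilon)\asymp\varepsilon\,\Lambda^{-d/\kappa}$ if $Y$ is totally real at some point.
\item[(ii)] If $Y$ is complex, then $\eta(K,\varepsilon)\asymp\varepsilon\,\Lambda^{-d/(2\kappa)}$.
\item[(iii)] If $Y$ is a real hypersurface, $n\ge2$ and $r\le n$, then $\eta(K,\varepsilon)\asymp\varepsilon\,\Lambda^{-n}H^{-1/2}$.
\end{itemize}}

For instance, in the setting of Donaldson and Auroux ($Y=X$ compact, $r\le n$), the best constant is
$$\eta(1,\varepsilon)\asymp\varepsilon\left(\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}\right)^{n/2}\qquad(\varepsilon\to0).$$
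A linear bound $\eta\gtrsim\varepsilon$ fails for every $Y$. The lower bound in (i) is the best one that depends only on $d$ and $r$ among submanifolds that are not complex. In the cases for which the theorem gives no exact order, we determine the exponent of $\Lambda$ only up to a factor less than $2$. Statement (iii) shows that it can lie strictly between the two ends of (i).

\medskip
The earlier proofs have two stages. The local stage, on one ball, loses a factor $H^p$, with $p$ unspecified \cite{Do96,Do99,Au02,Mo}. The global stage is an induction on the colours of a net, and it loses such a factor at each step. The number of colours needed tends to infinity with $H$, so this scheme does not give $\eta\ge\varepsilon H^{-p}$ for any fixed $p$. The same induction underlies the extensions to jets \cite{Au01,MT} and the recent proof for curves in \cite{HX}. I know of no earlier global bound by a fixed power of $H$, and of no earlier nontrivial upper bound.

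We keep Donaldson's concentrated sections, colouring and polynomial approximation. From \cite{Au02} we take the use of affine perturbations and of the distance to a discriminant, and from \cite{Mo2} the language of limit sections. The new point is that polynomials of degree $O(\Lambda)$ approximate the sections on balls of radius $\Lambda^{1/4}$, far larger than the range of a concentrated section. If the concentrated sections of one colour in such a ball all receive the same random coefficient, the large ball costs no more than a unit ball. The Lov\'asz local lemma then replaces the induction, and the global stage loses only a constant.

\head{Plan of the paper.}
Section \ref{contact} gives the consequence for contact manifolds. Section \ref{counter} constructs the polynomial maps responsible for the upper bounds. Sections \ref{tools} and \ref{disc} estimate the volume of a neighbourhood of a discriminant. Section \ref{sections} compares sections with polynomials, and Section \ref{process} proves the theorem.

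\section{Application to contact geometry}\label{contact}

Let $Y$ be a real hypersurface and $\xi=TY\cap JTY$ its Levi distribution. Define $\MT_\xi$ by restricting the derivative to $\xi_y$ instead of $T_yY$.

\head{Corollary.} {\it Statement (iii) remains true with $\MT_\xi$ in place of $\MT_Y$.}

\head{Proof.} By \cite[\S2.1]{Mo}, a real linear map $u:T_yX\to\C^r$ satisfies
$$\MS(u|_{T_yY})-2|u^{0,1}|\le\MS(u|_{\xi_y})\le\MS(u|_{T_yY}).$$
So the two moduli of $s+t$ differ by at most $2(K+\varepsilon)k^{-1/2}$.\fin

Now let $Y$ be a compact manifold of dimension $2n-1$ with a contact form, placed in its symplectization so that $\xi$ is the contact structure, and let $r\le n-1$. For large $k$, a lower bound on $\MT_\xi(s+t)$ independent of $k$ makes the zero set of $(s+t)|_Y$ a contact submanifold \cite[\S2.3]{Mo}. These are the submanifolds of Ibort, Mart\'inez-Torres and Presas \cite{IMP}. They can therefore be obtained with modulus of order $\varepsilon\Lambda^{-n}H^{-1/2}$ along the contact structure, and in general with no better one.

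\section{Polynomial counterexamples}\label{counter}

\subsection{Traps}\label{traps}

Let $E\subset\C^n$ be a real subspace of dimension $d\ge1$. In suitable complex linear coordinates, $E=\C^a\times\R^b\times\{0\}$. In this section $q=a+b$, the number $\kappa$ is defined from $E$ as it was from $Y$, and constants depend only on $E$ and $r$. We write $B(R)$ for the ball of radius $R$ centred at $0$.

A polynomial map $P:\C^n\to\C^r$ is a \emph{$\delta$-trap} along $E$ if, for every holomorphic $\tau:B(1)\to\C^r$ with $|\tau|\le5$, there is $z\in E\cap B(1/2)$ such that
$$|P(z)+\tau(z)|\le\delta\quad\text{and}\quad d(P+\tau)(z)|_E\ \text{ is not surjective}.$$

Let $\nu$ be a large integer. A number is \emph{moderate} if its modulus is at most $\nu^{C\nu}$, with $C$ independent of $\nu$. A polynomial is moderate if its degree is $O(\nu)$ and the sum $\|P\|$ of the norms of its coefficients is moderate. This class is stable under sums, products, derivatives and the substitution $z\mapsto\nu^Cz$. A moderate polynomial takes moderate values on $B(\nu^C)$.

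\subsection{Folds}\label{folds}

We attach to $E$ a real subspace $S\subset\C^r$ of codimension $\kappa$ and a polynomial map $Q:\C^q\to\C^r$. Split the $q$ coordinates into two groups $u',u''$, so that $E=E_1\times E_2$, and put
$$Q(u',u'')=Q_1(u')+\Big(\sum_j u_j''^{\,2}\Big)e.$$
Here $Q_1$ is complex linear and maps $E_1$ isomorphically onto $S$. It copies the complex coordinates and combines the real ones in pairs, as $x_1+ix_2$, the last one possibly staying alone. There are three cases.
\begin{itemize}
\item[(1)] $d<2r$. Then $E_1=E$ and there is no $u''$.
\item[(2)] $d\ge2r$ and $b=0$. Then $E_1=\C^{r-1}$, $S=\C^{r-1}\times\{0\}$, and $e$ is the last basis vector $e_r$.
\item[(3)] $d\ge2r$ and $b\ge1$. Then $E_1=\C^{a_1}\times\R^{b_1}$ with $a_1=\min\{a,r-1\}$ and $b_1=2r-1-2a_1\le b$. Also $S=\C^{r-1}\times\R$ and $e=ie_r$.
\end{itemize}

\head{Lemma.} {\it There is a ball $B\subset\C^q$ with the following property. Let $\widetilde Q:B\to\C^r$ be holomorphic with $|\widetilde Q-Q|\le\theta$, where $\theta$ is small enough, and let $v\in S$ with $|v|\le5$. Then there is $u\in E\cap B$ such that $\widetilde Q(u)=v+O(\theta)$ and $d\widetilde Q(u)|_E$ is not surjective.}

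\head{Proof.} In case (1), take $u\in E$ with $Q(u)=v$. In the other cases, Cauchy's inequalities show that the derivatives of $\widetilde Q-Q$ of order at most $3$ are $O(\theta)$ on $\frac12B$. Consider the points $u\in E$ at which the orthogonal projection of $\widetilde Q(u)$ on $S$ equals $v$. By the implicit function theorem, they include a graph over a fixed neighbourhood of $0$ in $E_2$. On this graph, the component of $\widetilde Q$ normal to $S$ is $O(\theta)$-close in $C^2$ to a nondegenerate quadratic form. The form is $\sum u_j''^{\,2}$ in case (2), where everything is holomorphic, and $\re\sum u_j''^{\,2}$ in case (3). Hence this component has a critical point with $u''=O(\theta)$, and that point is the required $u$.\fin

\subsection{A criterion}\label{criterion}

Let $F$ be either $E$ or, when $E$ is a real hyperplane, the complex hyperplane $E\cap iE$. Let $F_\C$ be the complex span of $F$, and let $Q$ and $S$ be attached to $F$.

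\head{Proposition.} {\it Let $h:\C^n\to F_\C$ and $W:\C^n\to\C^r$ be moderate polynomial maps, and let $\delta\ge\nu^{-C}$ be small. Suppose that for every $w\in S^\perp$ with $|w|\le5$ there is $z^0\in E\cap B(\nu^C)$ such that:
\begin{itemize}
\item $h(z^0)=0$ and $|W(z^0)-w|\le\delta$;
\item $h(z^0+F)\subset F$, and $dh(z^0)|_{F_\C}$ has an inverse of moderate norm.
\end{itemize}
Then there is a moderate $O(\delta)$-trap along $E$.}

\head{Proof.} Put $\Theta=\nu^{C_1\nu}$ and
$$P(z)=Q\big(\Theta\,h(\nu^{C_2}z)\big)+W(\nu^{C_2}z).$$
Given $\tau$, write $-\tau(0)=v+w$ with $v\in S$ and $w\in S^\perp$, and take the corresponding $z^0$. The derivatives of $h$ and $W$ of order at most $2$ are moderate near $z^0$. So, for $C_1$ large, the inverse function theorem shows that $u=\Theta h$ maps a neighbourhood $U$ of $z^0$ in $z^0+F_\C$ biholomorphically onto the ball of Lemma \ref{folds}. Moreover $U$ has diameter at most $1$, the map $W$ varies by at most $\delta$ on $U$, and the points of $z^0+F$ correspond to those of $F$.

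For $C_2$ large, $\nu^{-C_2}U\subset B(\delta)$, and there $\tau=\tau(0)+O(\delta)$. In the coordinate $u$ we thus have $P+\tau=Q(u)-v+O(\delta)$. Lemma \ref{folds} gives a point of $E\cap B(\delta)$ at which $P+\tau=O(\delta)$ and $d(P+\tau)|_F$ is not surjective. If $F\ne E$, the image of $F$ is a proper complex subspace. Since $E$ has only one more real dimension, $d(P+\tau)|_E$ is not surjective either.\fin

\subsection{A trap along any subspace}\label{trap1}

\head{Proposition.} {\it There is a moderate $O(\nu^{-q/\kappa})$-trap along $E$.}

\head{Proof.} Take $F=E$, $p(x)=\prod_{j=1}^\nu(x-j)$ and $h(z)=(p(z_1),\dots,p(z_q))$. Then $h(E)\subset E$, and $h$ vanishes on the grid $\{1,\dots,\nu\}^q\subset E$, where $|p'|\ge1$. As $\dim S^\perp=\kappa$, the ball of radius $5$ in $S^\perp$ contains an $O(\nu^{-q/\kappa})$-dense family of $\nu^q$ points. Lagrange interpolation gives a moderate $W$ taking these values on the grid. Apply (\ref{criterion}).\fin

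\head{Remark.} Taking $E=\C^n$, $r=1$ and $\tau$ constant shows that the exponent $p$ in Donaldson's local theorem \cite[Theorem 20]{Do96} must be at least $n/2$.

\subsection{A better trap along a real hyperplane}\label{trap2}

\head{Proposition.} {\it If $E$ is a real hyperplane, $n\ge2$ and $r\le n$, there is a moderate $O\big(\nu^{-n}(\nu\log\nu)^{-1/2}\big)$-trap along $E$.}

\head{Proof.} Use coordinates $(z_1,\dots,z_{n-1},x)$ with $E=\{\im x=0\}$, and take $F=\{x=0\}$. Since $r\le n$, we have $S^\perp=\C e_r$. Put
$$\mu=\Big\lceil\sqrt{\nu/\log\nu}\,\Big\rceil,\quad l=\Big\lceil\sqrt{\nu\log\nu}\,\Big\rceil,\quad M=\mu l+1,\quad\alpha=\frac{\pi}{2Ml},\quad\rho=\rho_0e^{i\alpha},$$
where $\rho_0$ is a large constant. Note that $\nu\le\mu l=O(\nu)$ and $l/\mu=O(\log\nu)$.

\emph{Step 1: a truncated theta function.} Let
$$\vartheta(\zeta,G)=\sum_{s=0}^{6l}c_s\,\rho^{-s^2}\zeta^s,\qquad c_s=1\ (s\text{ even}),\quad c_s=G\ (s\text{ odd}).$$
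For an integer $j$ with $l\le j<2l$, a shift of the index gives
\begin{equation}\label{shift}
\vartheta(\rho^{4j+1}\xi,G)=\rho^{4j^2+2j}\,\xi^{2j}\sum_{s=-2j}^{6l-2j}c_s\,\rho^{s-s^2}\xi^s.
\end{equation}
For $\frac14\le|\xi|\le4$ and $|G-1|\le\frac12$, the last sum equals $1+G\xi+O(\rho_0^{-2})$. It differs by $O(2^{-l})$ from the full series over $s\in\mathbb Z$, which does not depend on $j$. By Rouch\'e's theorem, the sum and the series have simple zeros $\xi_j(G)$ and $\xi_\infty(G)$, holomorphic in $G$, with
$$\log\xi_j=i\pi-\log G+O(\rho_0^{-2}),\qquad\log\xi_j=\log\xi_\infty+O(2^{-l}).$$
Fix $\rho_0$ so large that, for $|G-1|\le\frac13$ and for all $j$ including $\infty$,
\begin{equation}\label{logder}
\big|G\xi_j'/\xi_j+1\big|\le\tfrac12,\qquad|\xi_j|\ge\tfrac12,
\end{equation}
and the $\xi$-derivative of the sum at $\xi_j$ has modulus at least $\frac14$.

\emph{Step 2: the maps $h$ and $W$.} Call \emph{nodes} the points $g=(g_2,\dots,g_n)$ of $\{1,\dots,\nu\}^{n-1}$, in the space of the variables $(z_2,\dots,z_{n-1},x)$. Assign to them bijectively the angles
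$$\beta_g\in\Big\{\frac{2\pi s}{\mu l\,\nu^{n-1}}\ :\ 0\le s<\nu^{n-1}\Big\}.$$
Multiplying $p(x)$ by a Lagrange interpolant, we get a moderate polynomial $U(z_2,\dots,z_{n-1},x)$ with $U(g)=0$ and $\partial_xU(g)=e^{i\beta_g}$ at each node. With $\Theta_1=\nu^{C_3\nu}$, define
$$\mathbf G=\Theta_1z_1^MU,\qquad h=\big(\vartheta(z_1^\mu,\mathbf G),\,p(z_2),\dots,p(z_{n-1})\big),\qquad W=20(\mathbf G-1)\,e_r.$$
These are moderate, because $\vartheta$ has degree $1$ in $G$.

\emph{Step 3: zeros of $h$.} Choose a node $g$ and integers $l\le j<2l$ and $0\le j'<\mu$. For $|G-1|\le\frac13$, put
$$z_1(G)=\exp\frac{(4j+1)(\log\rho_0+i\alpha)+\log\xi_j(G)+2\pi ij'}{\mu}.$$
Then $\vartheta(z_1(G)^\mu,G)=0$ and $1\le|z_1(G)|\le\nu^C$. If $C_3$ is large, the equation $U(g_2,\dots,g_{n-1},x)=\Theta_1^{-1}G\,z_1(G)^{-M}$ has a solution $x(G)$, holomorphic in $G$, with
$$x(G)-g_n=e^{-i\beta_g}\,\Theta_1^{-1}G\,z_1(G)^{-M}\big(1+O(\nu^{-\nu})\big).$$
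At the point $z^0=(z_1(G),g_2,\dots,g_{n-1},x(G))$ we have $\mathbf G=G$ and $h=0$.

The matrix of $dh(z^0)|_F$ is triangular, with moderate entries. Its diagonal entries are the $p'(g_s)$ and $\partial h_1/\partial z_1$. Differentiating the identity $\vartheta(z_1(G)^\mu,G)=0$ gives
$$\frac{\partial h_1}{\partial z_1}(z^0)=\mu z_1^{\mu-1}\,\partial_\zeta\vartheta\cdot\Big(1-\frac M\mu\,\frac{G\xi_j'}{\xi_j}\Big).$$
By (\ref{logder}) the last factor has modulus at least $1$. By (\ref{shift}), $|\zeta\,\partial_\zeta\vartheta|\ge\frac18$ at $\zeta=z_1^\mu$. So this entry has modulus at least $\nu^{-C}$, and the inverse matrix is moderate.

\emph{Step 4: making $x$ real.} By the choice of $M$ and $\alpha$, we have modulo $2\pi$
$$\arg(x(G)-g_n)=\Phi(G)-\Big(\frac{2\pi j'}{\mu}+\frac{2\pi j}{\mu l}+\beta_g\Big)+O(l2^{-l}),$$
where
$$\Phi(G)=\im\Big(\log G-\frac M\mu\log\xi_\infty(G)\Big)-\frac{M\alpha}\mu$$
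does not depend on $j,j',g$. As these vary, the bracketed angle runs through all multiples of $2\pi/(\mu l\nu^{n-1})$.

Given $w\in\C$ with $|w|\le5$, put $G_0=1+w/20$. Choose $j,j',g$ so that the bracketed angle is within $\pi\nu^{-n}$ of $\Phi(G_0)$ modulo $2\pi$. By (\ref{logder}), $\frac d{d\sigma}\Phi(G_0e^{i\sigma})\ge l/2$ for small real $\sigma$. The error $O(l2^{-l})$ is $o(\nu^{-n})$. The intermediate value theorem therefore gives $|\sigma|\le10\,\nu^{-n}/l$ such that $x(G_0e^{i\sigma})$ is real. The corresponding $z^0$ lies in $E$, and $W(z^0)=we_r+O(\nu^{-n}/l)$. Apply (\ref{criterion}).\fin

\section{Components, cubes and lengths}\label{tools}

In this section and the next, constants depend only on the dimensions. The $j$-dimensional Hausdorff measure is written $\Hs^j$, and $Z_\eta$ is the closed $\eta$-neighbourhood of $Z$.

\subsection{B\'ezout's theorem with two groups of variables}\label{bezout}

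We use the following classical bound \cite{MS}. A system of polynomial equations in $(z,v)\in\C^p\times\C^{p'}$, of degree at most $D$ in $z$ and at most $D'$ in $v$, has at most $\binom{p+p'}pD^pD'^{\,p'}$ isolated solutions. (If there are more equations than unknowns, replace them by generic linear combinations.) The next consequence is also known, in a much stronger form \cite{BR}.

\head{Corollary.} {\it A compact subset of $\R^p\times\R^{p'}$ defined by such equations has at most $C D^pD'^{\,p'}$ connected components.}

\head{Proof.} Let $f$ be the sum of the squares of the equations. Enclose the components in disjoint bounded open sets with $f>0$ on their boundaries. For a small generic linear form $\ell$, the function $f+\ell$ has a nondegenerate local minimum in each of these sets. These minima are isolated complex solutions of $d(f+\ell)=0$.\fin

\subsection{Counting cubes}\label{cubes}

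The following argument goes back to Vitushkin; see \cite{Wo,YC} and \cite[\S4]{Mo}.

\head{Proposition.} {\it Let $Z\subset B(2)\subset\R^p$ be a compact semialgebraic set of codimension at least $c\ge1$. Suppose that its intersection with any affine subspace has at most $M$ components. Then, for $0<\eta\le1$,
$$\vol Z_\eta\le CM\eta^c\qquad\text{and}\qquad\vol Z_\eta\le C\big(\Hs^{p-1}(Z)\,\eta+M\eta^2\big).$$}

\head{Proof.} Consider the cubical grid of side $\eta$, translated at random. Almost surely, its planes of dimension less than $c$ miss $Z$. For each closed cube meeting $Z$, choose a face of least dimension that meets $Z$. Then $Z$ misses the boundary of that face, so the face contains a whole component of the intersection of $Z$ with the plane it spans. Each component is obtained from at most $2^p$ cubes, and $O(\eta^{j-p})$ planes of dimension $j$ meet $B(2)$. The cubes whose chosen face has dimension $j$ thus number $O(M\eta^{j-p})$. Since $\vol Z_\eta$ is at most $(3\eta)^p$ times the number of cubes, the first inequality follows.

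For the second, treat $j=1$ separately. Orthogonal projections do not increase $\Hs^{p-1}$, even counted with multiplicity. So the expected number of points of $Z$ on the lines of the grid is at most $p\,\eta^{1-p}\,\Hs^{p-1}(Z)$.\fin

\subsection{Length of a real level curve}\label{length}

The next lemma produces the factor $H^{1/2}$ in (iii). Stokes' formula is used in a similar way for lemniscates in \cite{FN}.

\head{Lemma.} {\it Let $\Sigma$ be a compact Riemann surface, not necessarily connected. Let $x$ and $w$ be meromorphic functions, nonconstant on each component, and put $\varphi=dw/dx$. Suppose that $x$, $w$ and $\varphi$ have total degree at most $M$. For $T\ge3$, the curve
$$\Gamma=\{x\in[-T,T],\ |w|\le2,\ |\varphi|\le T\}$$
satisfies $\int_\Gamma|dw|\le CM\sqrt{\log T}$.}

\head{Proof.} The part where $|\varphi|\le1/T$ contributes at most $T^{-1}\int_\Gamma|dx|\le2M$. For the rest, take smooth cutoff functions $\chi,\psi$ with values in $[0,1]$ and derivatives at most $2$. Let $\chi=1$ on $[0,2]$ and $\chi=0$ beyond $3$. Let $\psi(s)=1$ for $|s|\le\log T$ and $\psi(s)=0$ for $|s|\ge1+\log T$. The form
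$$\beta=\chi(|w|)\,\psi(\log|\varphi|)\,\frac{|\varphi|}{\varphi}\,dw$$
is smooth on $\Sigma$. The boundary of $\{\im x>0\}$ is piecewise smooth and is oriented by $dx>0$. On it, $\beta=\chi\psi\,|\varphi|\,dx=\chi\psi\,|dw|$. By Stokes' formula, the remaining length is at most
$$\int_\Sigma|d\beta|\le C\int_\Omega|dw|^2+C\int_\Omega|dw|\,\Big|\frac{d\varphi}\varphi\Big|,$$
where $\Omega=\{|w|\le3,\ |\log|\varphi||\le1+\log T\}$. The degree bounds give $\int_\Omega|dw|^2\le CM$ and $\int_\Omega|d\varphi/\varphi|^2\le CM\log T$. The Cauchy--Schwarz inequality concludes the proof.\fin

\section{Volume of a neighbourhood of the discriminant}\label{disc}

\subsection{Statement}\label{volume}

Let $N=r(n+1)$. Let $P_0,\dots,P_N:\C^n\to\C^r$ be polynomial maps of degree at most $D$, where $D\ge1$. Suppose that $|P_j|+|dP_j|\le T$ on the closed ball $B(R_0)$, where $T\ge\max\{3,R_0\}$. For $A\in\C^N$, put $P_A=P_0+\sum_{j\ge1}A_jP_j$. The jet map
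$$\mathcal J_z:\ A\longmapsto\Big(\sum_{j\ge1}A_jP_j(z),\ \sum_{j\ge1}A_j\,dP_j(z)\Big)$$
is an $N\times N$ matrix. Given a real subspace $E\subset\C^n$ of dimension $d$, define
\begin{gather*}
\Omega=\{z\in E\cap B(R_0):\ |\det\mathcal J_z|\ge1/T\},\\
Z=\{|A|\le2:\ \exists z\in\Omega,\ P_A(z)=0\text{ and }dP_A(z)|_E\text{ is not surjective}\}.
\end{gather*}

\head{Theorem.} {\it For $0<\eta\le1$:
\begin{itemize}
\item[(a)] for every $E$, \ $\vol Z_\eta\le CD^d\,\eta^{\max\{2r-d,1\}}$;
\item[(b)] if $E$ is complex, \ $\vol Z_\eta\le CD^{d/2}\,\eta^{\max\{2r-d,2\}}$;
\item[(c)] if $E$ is a real hyperplane, \ $\vol Z_\eta\le C\big(D^n\sqrt{\log T}\,\eta+D^d\eta^2\big)$.
\end{itemize}}

\subsection{Arbitrary subspaces}\label{proofa}

The pairs $(z,A)$ with $z\in E$, $\det\mathcal J_z\ne0$ and $P_A(z)=0$ form a manifold of real dimension $2N+d-2r$. The set $Z$ consists of critical values of its projection to $\C^N$. So the compact semialgebraic set $Z$ has codimension at least $2r-d$, and at least $1$ by Sard's theorem.

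The intersection of $Z$ with a real affine subspace is the projection of a compact real algebraic set. The unknowns are $z\in E$, a point $A$ of that subspace, a real linear form $\lambda$ and three real numbers $v_i$. The equations are
\begin{gather*}
P_A(z)=0,\qquad\lambda\circ dP_A(z)|_E=0,\qquad|\lambda|^2=1,\\
|z|^2+v_1^2=R_0^2,\qquad|A|^2+v_2^2=4,\qquad|\det\mathcal J_z|^2=T^{-2}+v_3^2.
\end{gather*}
They have degree $O(D)$ in the $d$ variables $z$ and degree at most $2$ in the others. By (\ref{bezout}) the intersection has at most $CD^d$ components. Now (\ref{cubes}) gives (a).

\subsection{Complex subspaces}

Write $d=2q$ and $\kappa=\max\{2r-d,2\}$. We may assume that $U=\{z\in E:\det\mathcal J_z\ne0\}$ is not empty. If $q<r$, let
$$I=\{(z,A)\in U\times\C^N:\ P_A(z)=0\}.$$
If $q\ge r$, fix $i\le r$, let $\lambda$ range over the complex linear forms on $\C^r$ with $\lambda_i=1$, and let
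$$I=\{(z,\lambda,A):\ z\in U,\ P_A(z)=0,\ \lambda\circ dP_A(z)|_E=0\}.$$
Since $\mathcal J_z$ is bijective, $I$ is an affine bundle over $U$ or $U\times\C^{r-1}$. It is therefore irreducible, of complex dimension $N-\kappa/2$. Let $Z'$ be the closure of its projection to $\C^N$, and let $e=\dim Z'\le N-\kappa/2$. The set $Z$ is covered by at most $r$ such varieties $Z'$.

A generic affine subspace of codimension $e$ meets $Z'$ in $\deg Z'$ points. Above each of them, the fibre of $I$ is nonempty and of pure dimension $\dim I-e$. Adding $\dim I-e$ generic affine equations in $(z,\lambda)$ leaves at least one isolated solution in each fibre. So $\deg Z'\le CD^q$ by (\ref{bezout}).

We finish as in \cite{Au02}. We have $\Hs^{2e}(Z'\cap B(3))\le C\deg Z'$. By Lelong's inequality, a ball of radius $\eta$ centred on $Z'$ contains a part of $Z'$ of measure at least $C^{-1}\eta^{2e}$. Hence a $2\eta$-separated subset of $Z\cap Z'$ has at most $CD^q\eta^{-2e}$ points, and
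$$\vol(Z\cap Z')_\eta\le CD^q\eta^{2N-2e}\le CD^q\eta^\kappa.$$
This proves (b).

\subsection{Real hyperplanes}

By (\ref{cubes}) and (\ref{proofa}), it suffices to show that $\Hs^{2N-1}(Z)\le CD^n\sqrt{\log T}$.

Take unitary coordinates $z=(z',x)$ with $E=\{\im x=0\}$. If $dP_A|_E$ is not surjective, then neither is $\partial_{z'}P_A$. Fix $i\le r$, let $\lambda$ range over the complex linear forms with $\lambda_i=1$, and let
$$I=\{(z,\lambda,A):\ z\in\C^n,\ \det\mathcal J_z\ne0,\ P_A(z)=0,\ \lambda\circ\partial_{z'}P_A(z)=0\}.$$
As above, $I$ is an affine bundle. It is a complex manifold of dimension $N$. Differentiating $P_A(z)=0$ and applying $\lambda$, we find on $I$
\begin{equation}\label{conormal}
\lambda\big(\partial_xP_A\big)\,dx+\sum_{s=1}^N\lambda(P_s)\,dA_s=0.
\end{equation}
For $1\le j\le N$, let $I_j$ be the part of $I$ where $z\in\Omega$, $|A|\le2$ and $|\lambda(P_j)|=\max_{s\ge1}|\lambda(P_s)|$. Let $Z_j$ be its projection to $\C^N$. As $i$ and $j$ vary, these sets cover $Z$. On $\Omega$ we have $|\mathcal J_z^{-1}|\le CT^N$, so $|\lambda(P_j)|\ge|\lambda|/(CT^N)$ on $I_j$. Therefore
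$$\varphi=-\lambda(\partial_xP_A)/\lambda(P_j)\quad\text{satisfies}\quad|\varphi|\le CT^{N+1}\ \text{ on }I_j.$$

Stratify the semialgebraic set $I_j$ so that the projection has constant rank on each stratum. At $\Hs^{2N-1}$-almost every point of $Z_j$, the tangent hyperplane is then the image of the tangent space of a stratum. There $dx$ is real. By (\ref{conormal}), the hyperplane has an equation $\re\big(\theta\sum_s\lambda(P_s)\,dA_s\big)=0$ with $|\theta|=1$. So the $j$-th complex coordinate of its unit normal has modulus at least $N^{-1/2}$. The coarea formula gives
$$\Hs^{2N-1}(Z_j)\le\sqrt N\int\Hs^1(Z_j\cap\ell)\,d\ell,$$
where $\ell$ runs over the complex lines parallel to the $j$-th axis that meet $B(2)$.

For almost every $\ell$, the part of $I$ above $\ell$ is a smooth algebraic curve or is empty. Put $w=A_j$. Discard the components that miss $I_j$ and those on which $w$ is constant; they contribute no length. On the others, (\ref{conormal}) reads $dw=\varphi\,dx$, so $x$ is not constant. Let $\Sigma$ be their smooth compactification.

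A generic fibre of $x$, $w$ or $\varphi$ consists of isolated solutions of the equations of the curve together with one more equation, namely
$$x=c,\qquad w=c,\qquad\text{or}\qquad\lambda(\partial_xP_A)+c\,\lambda(P_j)=0.$$
By (\ref{bezout}), the three functions have degree at most $CD^n$. Lemma \ref{length}, with $CT^{N+1}$ in place of $T$, gives $\Hs^1(Z_j\cap\ell)\le CD^n\sqrt{\log T}$. This proves (c).

\section{Sections and polynomials}\label{sections}

From now on, constants may depend on $X,L,Y,r,m$, but not on $H$ or $k$. The phrase ``for large $k$'' allows a threshold depending on $H$.

\subsection{The flat model}\label{flat}

The flat model is the trivial bundle over $\C^n$ with the connection $\nabla^\infty=d-\frac\pi2\sum(\bar z_j\,dz_j-z_j\,d\bar z_j)$. Put $\gamma(z)=e^{-\pi|z|^2/2}$. The holomorphic sections are the products $f\gamma$ with $f$ holomorphic, and
\begin{equation}\label{nabla}
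\nabla^\infty(f\gamma)=\gamma\Big(df-\pi f\sum\bar z_j\,dz_j\Big).
\end{equation}

For $y\in Y$, choose unitary frames of $T_yX$ and $L_y$. The exponential map of $g_k$ and parallel transport along rays give the \emph{chart at $y$}, defined on a ball of radius of order $\sqrt k$. In it, the metric, the almost complex structure and the connection form differ from the flat ones by $O(k^{-1/2}(1+|z|)^2)$. The same holds for each of their derivatives, uniformly in $y$ (see \cite{Do96,Mo2}).

On a fixed ball, $Y$ is the graph over $E_y=T_yY$ of a map that tends to $0$ in $C^1$. So, for sections with a fixed $C^2$ bound, the modulus $\MT_Y$ at a point of this graph differs by $o(1)$, as $k\to\infty$, from the flat modulus along $E_y$ at the corresponding point of $E_y$.

\subsection{Concentrated sections}\label{peak}

Fix a cutoff function $\chi$ on $\C^n$, equal to $1$ near $0$ and with small support. For a polynomial map $P:\C^n\to\C^r$, let $[P]_y$ be the section of $rL^k$ given by $\chi(z/\sqrt k)P(z)\gamma(z)$ in the chart at $y$, and by $0$ elsewhere. The section $P\gamma$ is holomorphic in the model, and the derivatives of the cutoff are $O(k^{-1/2})$. So (\ref{flat}) and Leibniz's rule give, for $j\le m$,
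\begin{equation}\label{gauss}
|\nabla^j[P]_y|+\sqrt k\,|\nabla^j\db[P]_y|\le C\,(1+\deg P)^C\,\|P\|\,(1+|z|)^{\deg P+C}\,\gamma(z),
\end{equation}
with $C$ independent of $P$.

We also use the packing estimate \cite[\S7.2]{Mo}. For $1\le\rho_1\le\rho_2$ and $k$ large in terms of $\rho_1$, a $\rho_1$-separated subset of $Y$ has at most $C(\rho_2/\rho_1)^{2n}$ points in any ball of radius $\rho_2$.

Let $F\subset Y$ be $1$-separated, and let $A_y$, for $y\in F$, be affine maps whose coefficient vectors have norm at most $1$. Summing (\ref{gauss}) over annuli shows that $\sigma=\sum_{y\in F}[A_y]_y$ satisfies, for $j\le m$,
\begin{equation}\label{sum}
|\nabla^j\sigma|+\sqrt k\,|\nabla^j\db\sigma|\le C_0\,e^{-\dist(\cdot,F)^2}.
\end{equation}

\subsection{Holomorphic approximation}\label{limit}

\head{Lemma.} {\it Fix $M,R,\delta>0$, and let $k$ be large enough. Let $y\in Y$, and let $\sigma$ be $(M,2)$-controlled and $(M,1)$-approximately holomorphic. Then there is an entire map $f:\C^n\to\C^r$ such that $|f|\gamma\le M$ on $\C^n$ and $\|\sigma-f\gamma\|_{C^1(B(R))}\le\delta$ in the chart at $y$.}

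\head{Proof.} Otherwise there is a sequence of counterexamples with $k\to\infty$. In their charts they are bounded in $C^2$ on every ball. A subsequence converges in $C^1_{\rm loc}(\C^n)$. The limit is a holomorphic section of the model bounded by $M$, which is a contradiction.\fin

\subsection{Polynomial approximation on a large ball}\label{approx}

For large $H$, put
$$R=\Lambda^{1/4},\qquad D=\lceil50\Lambda\rceil,\qquad T=e^{4H}.$$

\head{Proposition.} {\it Let $k$ be large, let $y\in Y$, and let $\sigma$ be $(e^{2H},2)$-controlled and $(e^{2H},1)$-approximately holomorphic. There is a polynomial map $P$ of degree at most $D$ such that, in the chart at $y$,
$$\|\sigma-P\gamma\|_{C^1(B(5R))}\le e^{-H}\qquad\text{and}\qquad|P|+|dP|\le T\ \text{ on }B(5R).$$}

\head{Proof.} Take $f$ from (\ref{limit}), with radius $5R$ and precision $\frac12e^{-H}$. On $B(\sqrt\Lambda)$ we have $|f|\le e^{2H+\pi\Lambda/2}\le e^{3H}$. By Cauchy's inequalities, the homogeneous part of $f$ of degree $j$ is bounded on $B(6R)$ by
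$$e^{3H}(6\Lambda^{-1/4})^j\le e^{3H}\Lambda^{-j/5}.$$
Let $P$ be the Taylor polynomial of degree $D$. Since $\Lambda\log\Lambda\ge H/2$, we get $|f-P|\le2e^{3H}\Lambda^{-D/5}\le2e^{-2H}$ on $B(6R)$. Cauchy's inequalities then control the first derivatives on $B(5R)$.\fin

\section{The transversalization process}\label{process}

\subsection{Reduction to large $H$}

The function $\eta(K,\varepsilon)$ is homogeneous of degree $1$ and nonincreasing in $K$. Taking $s=0$ shows that $\eta(K,\varepsilon)\le\varepsilon$. It therefore suffices to prove the theorem when $K=\varepsilon e^H$ and $H$ is large, for one convenient value of $\varepsilon$.

For the lower bounds we take $\varepsilon=C_0$, the constant in (\ref{sum}), and we fix the section $s$. Put $\eta=c\,\eta_*$, where $c$ is a small constant to be chosen and
$$\eta_*=\Lambda^{-d/\kappa},\qquad\Lambda^{-d/(2\kappa)}\qquad\text{or}\qquad\Lambda^{-n}H^{-1/2}$$
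in cases (i), (ii) and (iii) respectively. In case (i) we may assume that $Y$ is not complex, since (ii) is stronger. We choose $c$ first, then $H$, then $k$.

\subsection{Packets}\label{packets}

Let $F$ be a maximal $1$-separated subset of $Y$, and let $F_0$ be a maximal $R$-separated subset of $Y$. To each point of $F$ assign a \emph{centre}, that is, a point of $F_0$ at distance at most $R$ from it.

Let $\rho$ be a large constant. By the packing estimate, a greedy colouring of $F$ with a bounded number of colours makes each colour class $\rho$-separated. A \emph{packet} $\Pi$ is a nonempty set consisting of all the points of $F$ with a given centre and a given colour. Identify $\C^N$ with the space of affine maps $\C^n\to\C^r$, and put
$$\sigma_\Pi(A)=\sum_{p\in\Pi}[A]_p,\qquad A\in\C^N.$$
The same $A$ is used at every point of the packet.

\head{Lemma.} {\it If $\rho$ is a large enough constant and $k$ is large, then at each point $x$ with $\dist(x,\Pi)\le1$ the linear map
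$$A\longmapsto\big(\sigma_\Pi(A)(x),\ \nabla^{1,0}\sigma_\Pi(A)(x)\big)$$
is bijective, with inverse of norm at most a constant $C_1$.}

\head{Proof.} Let $p\in\Pi$ be within distance $1$ of $x$. For the single term $[A]_p$, the assertion holds in the flat model by (\ref{nabla}), uniformly on $B(1)$. It therefore holds for large $k$. By (\ref{sum}), the other terms contribute at most $Ce^{-(\rho-1)^2}|A|$.\fin

We fix such a $\rho$. Choose the $A_\Pi$ independently and uniformly in the unit ball of $\C^N$, and put
$$t=\sum_\Pi\sigma_\Pi(A_\Pi).$$
By (\ref{sum}), $t$ is always $(\varepsilon,m)$-controlled and $(\varepsilon,m)$-approximately holomorphic.

Let $t_\Pi$ be the part of this sum coming from the packets whose centres are within $4R$ of the centre of $\Pi$. A point within distance $1$ of $\Pi$ is at distance at least $R$ from all the omitted packets. At such a point, (\ref{sum}) gives
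\begin{equation}\label{tail}
|t-t_\Pi|+|\nabla(t-t_\Pi)|\le2C_0e^{-\sqrt\Lambda}\le\eta,
\end{equation}
since $H$ is large. Let $\mathcal B_\Pi$ be the event that $\MT_Y(s+t_\Pi,y)<2\eta$ for some $y\in Y$ with $\dist(y,\Pi)\le1$.

\subsection{The probability of failure on a packet}\label{prob}

\head{Proposition.} {\it For $c$ small, $H$ large and $k$ large, the probability of $\mathcal B_\Pi$ is at most $Cc$, with $C$ independent of $c$.}

\head{Proof.} Fix all the parameters except $A=A_\Pi$. Then $s+t_\Pi=\sigma_0+\sum_{j\ge1}A_j\sigma_j$, and (\ref{approx}) applies to each of $\sigma_0,\dots,\sigma_N$. In the chart at the centre $y_0$ of $\Pi$, it gives polynomials $P_0,\dots,P_N$. Define $\Omega$ and $Z$ as in (\ref{volume}), with $E=E_{y_0}$ and $R_0=5R$. We claim that $\mathcal B_\Pi$ implies $\dist(A,Z)\le C\eta$.

Let $y$ witness $\mathcal B_\Pi$, and let $z\in E\cap B(2R)$ be the corresponding point of $E$. The approximation errors are $O(e^{-H})$, which is negligible compared with $\eta$. The errors of (\ref{flat}) tend to $0$ as $k\to\infty$. So the complex linear map $u=\nabla^\infty(P_A\gamma)(z)$ satisfies
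$$|P_A\gamma(z)|\le3\eta,\qquad\MS(u|_E)\le3\eta.$$
For the same reasons, Lemma \ref{packets} shows that
$$\widetilde{\mathcal J}:\ A'\longmapsto\sum_{j\ge1}A_j'\,\big(P_j\gamma(z),\ \nabla^\infty(P_j\gamma)(z)\big)$$
has an inverse of norm at most $2C_1$. By (\ref{nabla}),
$$|\det\mathcal J_z|=\gamma(z)^{-N}|\det\widetilde{\mathcal J}|\ge(2C_1)^{-N}\ge1/T,$$
so $z\in\Omega$.

Choose a unit vector $v\in\C^r$ such that the form $\re\langle u(\cdot),v\rangle$ has norm at most $3\eta$ on $E$. Extend this form from $E$ to $\C^n$ by zero on $E^\perp$. The extension is the real part of a complex linear form $\ell$ with $|\ell|\le3\eta$. Put $u'=\ell(\cdot)\,v$. Then $\re\langle(u-u')(\cdot),v\rangle$ vanishes on $E$, so $(u-u')|_E$ is not surjective.

Let $A'=\widetilde{\mathcal J}^{-1}(P_A\gamma(z),u')$. Then $|A'|\le C\eta\le1$. Moreover $P_{A-A'}(z)=0$ and, by (\ref{nabla}), $\gamma(z)\,dP_{A-A'}(z)=u-u'$. Hence $A-A'\in Z$, which proves the claim.

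The conditional probability of $\mathcal B_\Pi$ is thus at most $C\vol Z_{C\eta}$. Apply Theorem \ref{volume}, recalling that $D\le51\Lambda$ and $\log T=4H$. The resulting bound is $Cc^\kappa$ in cases (i) and (ii), and $C(c+c^2\Lambda^{-1}H^{-1})$ in case (iii).\fin

\subsection{Proof of the lower bounds}

We use the local lemma of Erd\H os and Lov\'asz \cite{EL}. Consider finitely many events of probability at most $p$. Suppose that each one is independent of the family formed by all but at most $N_1$ of the others, where $N_1\ge1$ and $4pN_1\le1$. Then with positive probability none of them occurs.

The event $\mathcal B_\Pi$ depends only on the parameters that appear in $t_\Pi$. So it is independent of the family of events whose centres are more than $8R$ away from its own. The centres are $R$-separated, and the number of colours is bounded. By the packing estimate we can therefore take for $N_1$ a constant independent of $H$ and $k$.

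Choose $c$ so small that (\ref{prob}) gives $4pN_1\le1$. There is then a choice of the $A_\Pi$ for which no $\mathcal B_\Pi$ occurs. Every $y\in Y$ lies within distance $1$ of some packet $\Pi$, and (\ref{tail}) gives
$$\MT_Y(s+t,y)\ge\MT_Y(s+t_\Pi,y)-\eta\ge\eta.$$
This proves the lower bounds in (i), (ii) and (iii).

\subsection{Proof of the upper bounds}

Now take $\varepsilon=1$ and $K=e^H$. Choose $y\in Y$ such that $E_y$ spans a complex space of dimension $q$. Then $E_y$ is complex exactly when $Y$ is, so it has the same $\kappa$ as $Y$. Let $\nu=\lfloor c'\Lambda\rfloor$, with $c'$ a small constant.

Let $P$ be the moderate $\delta$-trap along $E_y$ given by (\ref{trap1}) in cases (i) and (ii), and by (\ref{trap2}) in case (iii). Since $\nu\log\nu\asymp H$, we may take
$$\delta=C\Lambda^{-q/\kappa}\qquad\text{and}\qquad\delta=C\Lambda^{-n}H^{-1/2}$$
respectively.

Put $s=[P]_y$. The supremum of $(1+|z|)^{O(\nu)}\gamma(z)$ is moderate. So the right-hand side of (\ref{gauss}) is at most $\nu^{C\nu}\le e^{Cc'H}$, with $C$ independent of $c'$. For $c'$ small enough, $s$ is therefore $(K,2)$-controlled and $(K,1)$-approximately holomorphic.

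Let $k$ be large, and let $t$ be any $(1,m)$-controlled, $(1,m)$-approximately holomorphic section. By (\ref{limit}), $t$ is within $\delta/2$ in $C^1(B(1))$ of a section $\tau\gamma$, where $\tau$ is holomorphic and $|\tau|\le e^{\pi/2}<5$ on $B(1)$. The trap provides $z\in E_y\cap B(1/2)$ at which $|P+\tau|\le\delta$ and $d(P+\tau)|_{E_y}$ is not surjective. By (\ref{nabla}), the flat modulus of $(P+\tau)\gamma$ along $E_y$ at $z$ is at most $2\delta$. By (\ref{flat}), $\MT_Y(s+t)\le4\delta$.

Hence $\eta(K,1)\le4\delta$. These are the upper bounds in (i), (ii) and (iii), and the theorem is proved.\fin

\begin{thebibliography}{Mo16}
\small
\bibitem[Au97]{Au97} D. Auroux, Asymptotically holomorphic families of symplectic submanifolds, \emph{Geom. Funct. Anal.} 7 (1997), 971--995.
\bibitem[Au01]{Au01} D. Auroux, Estimated transversality in symplectic geometry and projective maps, arXiv:math/0010052.
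\bibitem[Au02]{Au02} D. Auroux, A remark about Donaldson's construction of symplectic submanifolds, \emph{J. Symplectic Geom.} 1 (2002); arXiv:math/0204286.
\bibitem[BR]{BR} S. Basu, A. Rizzie, Multi-degree bounds on the Betti numbers of real varieties and semi-algebraic sets and applications, \emph{Discrete Comput. Geom.} 59 (2018).
\bibitem[Do96]{Do96} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, \emph{J. Differential Geom.} 44 (1996), 666--705.
\bibitem[Do99]{Do99} S. K. Donaldson, Lefschetz pencils on symplectic manifolds, \emph{J. Differential Geom.} 53 (1999), 205--236.
\bibitem[EL]{EL} P. Erd\H os, L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and finite sets}, North-Holland, 1975, 609--627.
\bibitem[FN]{FN} A. Fryntov, F. Nazarov, New estimates for the length of the Erd\H os--Herzog--Piranian lemniscate, in \emph{Linear and complex analysis}, Amer. Math. Soc. Transl. 226, 2009.
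\bibitem[HX]{HX} H. Hedenmalm, S.-Y. Xie, Uniform Green packing and quantitative transversality on compact Riemann surfaces, arXiv:2610.14990.
\bibitem[IMP]{IMP} A. Ibort, D. Mart\'inez-Torres, F. Presas, On the construction of contact submanifolds with prescribed topology, \emph{J. Differential Geom.} 56 (2000), 235--283.
\bibitem[MT]{MT} D. Mart\'inez Torres, The geometry of 2-calibrated manifolds, arXiv:math/0406529.
\bibitem[Mo13]{Mo} J.-P. Mohsen, Transversalit\'e quantitative en g\'eom\'etrie symplectique : sous-vari\'et\'es et hypersurfaces, arXiv:1307.0837. Section numbers refer to the 2013 version.
\bibitem[Mo16]{Mo2} J.-P. Mohsen, Limit holomorphic sections and Donaldson's construction of symplectic submanifolds, arXiv:1610.06111.
\bibitem[MS]{MS} A. Morgan, A. Sommese, A homotopy for solving general polynomial systems that respects $m$-homogeneous structures, \emph{Appl. Math. Comput.} 24 (1987), 101--113.
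\bibitem[Wo]{Wo} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, \emph{Pacific J. Math.} 159 (1993), 177--184.
\bibitem[YC]{YC} Y. Yomdin, G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
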